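\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\begin{document}

\title{Exact moderate deviations for the self-normalized random walk in random scenery in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T_n$ be the sum of an i.i.d.\ scenery along $n$ steps of the simple random walk on $\Z^d$, let $V_n^2$ be the corresponding sum of squares, and let $L_{n,2}^2$ be the self-intersection local time. We determine the upper tail of $T_n\sqrt n/(V_nL_{n,2})$ for every $d\ge1$ and at every level $y_n=o(\sqrt n)$, for centered sceneries with more than two moments and a polynomial right tail. The tail is equivalent to the Gaussian one up to an explicit sharp threshold, of order $(\log n)^{1/2}$ for $d\geq2$ and $(\log n)^{3/4}$ for $d=1$. Beyond this threshold we obtain the logarithmic asymptotics with the exact constant. In each dimension there are two non-Gaussian regimes, and both crossovers are identified.
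\newline\newline
\emph{Keywords and phrases.} Moderate deviations; Self-normalized sums; Random walk in random scenery; Local times; Isomorphism theorems
\newline
MSC 2020 \emph{subject classifications.} Primary 60F10; Secondary 60G50, 60K37.
\end{abstract}

\section{Introduction}
Let $\{S_k:k\ge0\}$ be the simple random walk on $\Z^d$ started at the origin, with law $P$ and expectation $E$. The scenery $\{\xi(v):v\in\Z^d\}$ consists of independent copies of a centered random variable $\xi$, with law $\prob$ and expectation $\E$. We write $\PP=\prob\otimes P$. In terms of the local times $\ell_n(v)=\sum_{k=0}^{n-1}\1\{S_k=v\}$, set
\[
T_n=\sum_v\ell_n(v)\xi(v),\qquad V_n^2=\sum_v\ell_n(v)\xi^2(v),\qquad L_{n,2}^2=\sum_v\ell_n^2(v),\qquad W_n=\frac{T_n\sqrt n}{V_nL_{n,2}},
\]
with $0/0=0$. The random walk in random scenery $T_n$ goes back to Kesten and Spitzer \cite{KS} and Borodin \cite{Bor}. Its deviations depend strongly on the tail of $\xi$, see \cite{AC,FMW,GKS}.

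For sums of independent variables, self-normalization removes this dependence. Shao \cite{Shao} proved Gaussian moderate deviations at all levels $y_n=o(\sqrt n)$ under a second moment. Jing, Shao and Wang \cite{JSW} proved that with $2+\eps$ moments the ratio to the Gaussian tail $1-\Phi$ tends to one in a polynomial range. Feng, Shao and Zeitouni \cite{FSZ} studied the same questions for $W_n$. For $d\ge4$ and sceneries with stretched exponential tails, they proved that
\begin{equation}\label{cramer}
\PP(W_n\ge y)\sim1-\Phi(y)
\end{equation}
for $y$ up to a power of $n$. They also found that polynomial tails behave differently: on the transient lattice, for $y\gg(\log n)^{1/2}$, they gave a lower bound of the form
\begin{equation}\label{fsz}
\PP(W_n\ge y)\ge\exp\big(-Cy^{2d/(d+2)}(\log n)^{2/(d+2)}\big).
\end{equation}
Peretz \cite{Per} proved an upper bound of the same order, with an unspecified constant, for $d\ge3$, $\E\xi^4<\infty$ and $(\log n)^{1/2}\ll y\ll n^{1/6}$. He also showed that the speed $y^2$ is restored on trees. Here $a_n\ll b_n$ means $a_n/b_n\to0$, $a_n\sim b_n$ means $a_n/b_n\to1$, and $a_n\asymp b_n$ means that the ratio is bounded above and away from zero.

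These results leave open how far \eqref{cramer} extends under finite moment assumptions, what the exact rate is beyond that point, what happens above $n^{1/6}$, and what happens for recurrent walks. We answer these four questions on $\Z^d$.

The mechanism behind \eqref{fsz} is the following. If the scenery takes one very large value on a set $A$, then $W_n^2$ is close to
\begin{equation}\label{Z}
Z(A)=\frac{n\,\ell_n(A)}{L_{n,2}^2},\qquad\text{where }\ell_n(A)=\sum_{v\in A}\ell_n(v).
\end{equation}
The bound \eqref{fsz} comes from confining the walk to a ball $A$ for a time of order $y^2$. The true rate reflects three further effects. First, the walk may leave $A$ and return. For $d\ge3$ the constant therefore involves the total occupation time of a ball, studied by Ciesielski and Taylor \cite{CT}, and not its exit time. Second, the time spent in $A$ also increases the denominator of \eqref{Z}. This creates a further regime, in which \eqref{fsz} fails. Third, for $d\le2$ the rest of the path spreads out in order to decrease the denominator. For $d=1$ it behaves like a self-repellent polymer, and the free energy of the Edwards model enters the rate.

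\section{Main results}
We assume throughout that, for some $\kappa>2$ and $\alpha\in(2,\infty)$,
\begin{equation}\label{hyp}
\E\xi=0,\qquad\E\xi^2=1,\qquad\E|\xi|^\kappa<\infty,\qquad\prob(\xi>x)=x^{-\alpha+o(1)}\quad\text{as }x\to\infty.
\end{equation}

For $d\ge3$ let $G$ be the Green's function and $K=2G(0)-1$. Let $\lambda_k$ be the supremum, over sets $A$ of $k$ sites, of the largest eigenvalue of $(G(v-w))_{v,w\in A}$, and let $\mu_k=-\log(1-1/\lambda_k)$. With $k$ ranging over the positive integers and $s$ over the reals, define
\[
\Gamma_d(b)=\min_{k}\Big\{\frac{\alpha k}2-1+K\mu_kb\Big\}\quad(d\ge3),\qquad
\Gamma_2(b)=\min_{1\le s\le k}\Big\{\Big(\frac\alpha2-1\Big)k+s-1+\frac{2b}s\Big\}.
\]
The ratio $\Gamma_d(b)/b$ decreases strictly from $\infty$ to $0$. Let $b_d$ be the solution of $\Gamma_d(b)=b/2$.

For $d=1$ let $H_T$ be the integral over $\R$ of the squared Brownian local time at time $T$. By \cite{HHK1},
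\begin{equation}\label{edwards}
\lim_{T\to\infty}T^{-1}\log Ee^{-H_T}=-a^*,\qquad a^*\approx2.19 .
\end{equation}
Put $\chi=4(a^*)^3/27$, and define
\[
y_c=(b_d\log n)^{1/2}\quad(d\ge2),\qquad y_c=\Big(\frac{10^5\chi}{18}\Big)^{1/4}\Big(\frac{\alpha-2}4\log n\Big)^{3/4}\quad(d=1).
\]
The first theorem gives the exact range of \eqref{cramer}.

\begin{theorem}\label{thm1}
Let $d\ge1$, assume \eqref{hyp}, and fix $\eps\in(0,1)$.
\begin{enumerate}
\item Uniformly in $0\le y\le(1-\eps)y_c$, we have $\PP(W_n\ge y)/(1-\Phi(y))\to1$.
\item If $(1+\eps)y_c\le y_n\ll\sqrt n$, then $\PP(W_n\ge y_n)/(1-\Phi(y_n))\to\infty$.
\end{enumerate}
\end{theorem}

We next describe the rate. Call $y=y_n$ \emph{admissible} if $y\ll\sqrt n$ and $y^2/\log n\to b\in(0,\infty]$. We speak of the \emph{discrete case} if $d\ge2$ and $b<\infty$, and of the \emph{continuum case} otherwise. Set $\delta=y^2/n$ and
\begin{align*}
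N&=n/y^2,& h&=\tfrac\alpha2\log N&&(d\ge2),\\
N&=\max\{n^{1/2}y^{-7/5},(n/y^2)^{1/3}\},& h&=\tfrac\alpha2\log N-\log^+(n^{1/2}y^{-11/5})&&(d=1).
\end{align*}
The relevant large scenery values have size about $\sqrt N$, and $h$ is the cost of one of them. Let $\En(F)=\frac1{2d}\int|\nabla F|^2$ and
\begin{equation}\label{I}
I(t)=\inf\Big\{\En(F)+h|A|:\ \int_AF^2\ge t+\delta\int F^4\Big\},
\end{equation}
where $F\ge0$ is Lipschitz with compact support in $\R^d$ and $A$ is a Borel set. Here $F^2$ stands for the local time near the large scenery values. The self-intersection local time of the rest of the path will be
\[
B=Kn\quad(d\ge3),\qquad B=\frac2\pi\,n\min\{\log(n/y),2\log(n/y^2)\}\quad(d=2).
\]
For $d=1$, let $B$ be a minimizer of $u\mapsto\chi n^3u^{-2}+I(\delta u)$. Finally, define
\[
J=J(\alpha,y)=\begin{cases}\Gamma_d(b)\log n&\text{in the discrete case},\\ I(\delta B)&\text{in the continuum case, }d\ge2,\\ I(\delta B)+\chi n^3B^{-2}&\text{if }d=1.\end{cases}
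\]

\begin{theorem}\label{thm2}
Let $d\ge1$ and assume \eqref{hyp}. For every admissible sequence $y$,
\[
-\log\PP(W_n\ge y)\sim\min\{y^2/2,\,J\}.
\]
\end{theorem}

By passing to subsequences, the two theorems cover all $y\ll\sqrt n$. Away from the crossovers the rate is explicit. Let $\omega_d$ be the volume of the unit ball and $j_d$ the first positive zero of the Bessel function of order $d/2-2$. Set
\[
y_*=\Big(\frac{n^5}{\log n}\Big)^{\frac1{22}}\ \ (d=1),\qquad y_*=\Big(\frac n{\log n}\Big)^{\frac13}\ \ (d=2),\qquad y_*=\Big(\frac{n^{d+2}}{\log^dn}\Big)^{\frac1{2d+8}}\ \ (d\ge3).
\]

\begin{corollary}\label{cor}
Under \eqref{hyp}, $-\log\PP(W_n\ge y)$ is asymptotically equivalent to the following.
\[
\renewcommand{\arraystretch}{2.3}
\begin{array}{c|c|c}
&y_c\ll y\ll y_*&y_*\ll y\ll\sqrt n\\\hline
d=1&\displaystyle5\Big(\frac{\chi y^6}{18}\Big)^{1/5}\Big(\frac{\alpha-2}4\log n-\frac{7\alpha-22}{10}\log y\Big)^{3/5}&\displaystyle\Big(\frac{3\chi\alpha^2y^8}n\log^2\frac n{y^2}\Big)^{1/3}\\
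d=2&\displaystyle2y\Big(\frac{\alpha\log(n/y)\log(n/y^2)}{3\log(y_*/y)}\Big)^{1/2}&\displaystyle\frac{8\alpha}\pi\frac{y^4}n\log^2\frac n{y^2}\\
d\ge3&\displaystyle\frac{d+2}2\Big(\frac{Kj_d^2y^2}{d^2}\Big)^{\frac d{d+2}}\Big(\frac{\alpha\omega_d}2\log\frac n{y^2}\Big)^{\frac2{d+2}}&\displaystyle2\alpha K\frac{y^4}n\log\frac n{y^2}
\end{array}
\]
\end{corollary}

\begin{remark}
Part 1 of Theorem \ref{thm1} and the upper bound on the probability in Theorem \ref{thm2} use only the inequality $\prob(\xi>x)\le x^{-\alpha+o(1)}$. They therefore hold for every nondegenerate centered scenery with $\E|\xi|^\alpha<\infty$, and their constants are optimal in that class. We do not treat $\alpha=2$ or $y\asymp\sqrt n$.
\end{remark}

\begin{remark}
The bound \eqref{fsz} is quoted in \cite{Per} for all $(\log n)^{1/2}\ll y\ll\sqrt n$. By Corollary \ref{cor}, under \eqref{hyp} it fails for $y\gg y_*$. The sums in \cite{Per} run over $0\le k\le n$, which does not affect any of our statements.
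\end{remark}

Both theorems are deduced from an estimate for the time that the walk spends in a sparse random set.

\begin{proposition}\label{prop}
Let $y$ be admissible and $\alpha>2$. Let $A$ contain each site with probability $p=N^{-\alpha/2+o(1)}$, independently of the other sites and of the walk. Then
\begin{equation}\label{upper}
\PP(Z(A)\ge y^2)\le e^{-(1-o(1))J}.
\end{equation}
In the continuum case, and in the discrete case when $\Gamma_d(b)<b/2$, we also have
\begin{equation}\label{lower}
\PP(Z(A)\ge y^2)\ge e^{-(1+o(1))J}.
\end{equation}
\end{proposition}

Section \ref{secvar} analyzes the variational problem, and Section \ref{secloc} contains the local time estimates. Sections \ref{secup} and \ref{seclow} prove \eqref{upper} and \eqref{lower} in the continuum case, and Section \ref{secdis} treats the discrete case. The theorems are proved in Section \ref{secthm}. The constants $c,C$ do not depend on $n$ and may change from line to line, and inequalities are meant for large $n$. We write $g_n=\sqrt n$, $\log n$ or $1$ according as $d=1$, $d=2$ or $d\ge3$.

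\section{The variational problem}\label{secvar}
Let $\Psi_d(\sigma)=\inf\{\En(F)+|A|:\int_AF^2\ge1+\sigma\int F^4\}$. Substituting $(t/R^d)^{1/2}F(\cdot/R)$ with $R=(t/h)^{1/(d+2)}$ into \eqref{I} gives
\begin{equation}\label{scaling}
I(t)=t^{\frac d{d+2}}h^{\frac2{d+2}}\Psi_d(\sigma),\qquad\sigma=\delta t^{\frac2{d+2}}h^{\frac d{d+2}}.
\end{equation}
We use two classical inequalities:
\begin{align}
\sup F^6&\le\tfrac92\,\En(F)\int F^4&&(d=1),\label{GN}\\
|\{F>s\}|&\le|\{F>0\}|\,e^{-\pi s^2/\En(F)}&&(d=2).\label{cap}
\end{align}
The first follows from $2\sup F^3\le3\int F^2|F'|$ and is an equality for $F=(1+|x|)^{-1}$. The second follows from symmetric rearrangement and the formula for the capacity of an annulus.

\begin{lemma}\label{psi}
For $c\ge1$ we have $\Psi_d(\sigma)\le\Psi_d(c\sigma)\le c\Psi_d(\sigma)$. The infimum may be restricted to radial nonincreasing $F$ and centered balls $A$ that satisfy the constraint strictly. We have $\Psi_d(\sigma)\ge4\sigma$, and $\Psi_d(\sigma)\sim4\sigma$ as $\sigma\to\infty$. As $\sigma\downarrow0$,
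\[
\Psi_1(\sigma)\sim4\Big(\frac\sigma{18}\Big)^{1/4},\qquad\Psi_2(\sigma)\sim2\Big(\frac\pi{\log(1/\sigma)}\Big)^{1/2},
\]
and for $d\ge3$, $\Psi_d(\sigma)\to\Psi_d(0)=\frac{d+2}2\,\omega_d^{2/(d+2)}(j_d/d)^{2d/(d+2)}$.
\end{lemma}

\begin{proof}
Monotonicity is clear. For the second inequality replace $(F,A)$ by $(c^{-1/2}F(c^{-1/d}\cdot),c^{1/d}A)$. Rearrangement makes $F$ and $A$ radial, and a small dilation makes the constraint strict. Since $F^2-\sigma F^4\le1/(4\sigma)$, we have $|A|\ge4\sigma$. Conversely, take $F^2=1/(2\sigma)$ on a ball of volume $(4+\eps)\sigma$, cut off in a shell of small fixed relative width. Its energy is $O(\sigma^{-2/d})$.

Let $d\ge3$. Fixed test functions show that $\Psi_d(\sigma)\to\Psi_d(0)$. If $A$ is the ball of radius $R$, then $\inf\int|\nabla F|^2/\int_AF^2=j_d^2/R^2$. Indeed, the radial ground state is a multiple of $r^{1-d/2}J_{d/2-1}(kr)$ inside $A$ and of $r^{2-d}$ outside, and the two match when $J_{d/2-2}(kR)=0$. It remains to minimize $j_d^2/(2dR^2)+\omega_dR^d$.

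Let $d=1$. By \eqref{GN},
\[
|A|\ge\frac{1+\sigma\int F^4}{(\frac92\En(F)\int F^4)^{1/3}}\ge\Big(\frac{3\sigma}{2\En(F)}\Big)^{1/3},
\]
with equality in the last step when $\sigma\int F^4=1/2$. Minimizing over $\En(F)$ gives the lower bound. Rescaled truncations of $(1+|x|)^{-1}$ attain it asymptotically, since their width, of order $\sigma^{-1/2}$, is much larger than $|A|\asymp\sigma^{1/4}$.

Let $d=2$ and $\theta=\log(1/\sigma)$. The function
\begin{equation}\label{logprofile}
F(x)=\sqrt u\,\min\Big\{1,\frac{\log^+(w/|x|)}{\log(w/R)}\Big\}
\end{equation}
has energy $\pi u/\log(w^2/R^2)$. The choice $u=(\theta/\pi)^{1/2}$, $\pi R^2u=1+\eps$, $w^2=1/(\sigma\theta^2)$ gives the upper bound. For the lower bound we may assume $\En=\En(F)\to0$ and $|A|\to0$. After multiplying $F$ by a constant at most one, $\int_AF^2=1$ and $\int F^4\le1/\sigma$. Applying \eqref{cap} to $(F-1)_+$ gives $|\{F>1+s\}|\le e^{\theta-\pi s^2/\En}$. With $s_0^2=\theta\En/\pi$, this yields $\int(F-1-s_0)_+^2\le\En/\pi\to0$. Hence $(1+s_0)|A|^{1/2}\ge1-o(1)$, so that $\En|A|\ge(1-o(1))\pi/\theta$.
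\end{proof}

From now on we put
\[
t=\delta B,\qquad m=J/h,\qquad a=t/m.
\]
In the optimal strategy, about $m$ sites carry large values and each is visited about $a$ times. In the continuum case we define $\sigma$ by \eqref{scaling}. It suffices to prove our results along subsequences, so we assume $\sigma\to\sigma_\infty\in[0,\infty]$.

\begin{lemma}\label{scales}
The following hold in the continuum case.
\begin{enumerate}
\item[(i)] $h\asymp\log N\to\infty$, $n/t=N^{1+o(1)}$, $m\to\infty$, $\log n\ll J\ll\min\{t,n\}$ and $a\gg B/n\asymp g_{n/J}$. If $d=2$, then $B\sim\frac2\pi n\log(n/J)$. If $y\gg y_c$, then $J\ll y^2$.
\item[(ii)] $\delta a\asymp\sigma/\Psi_d(\sigma)\le1/4$. If $\sigma_\infty>0$ or $d=1$, then $h\sim\frac\alpha2\log N+\log(\delta a)$.
\item[(iii)] $\sigma_\infty=0$ if and only if $y\ll y_*$, and $\sigma_\infty=\infty$ if and only if $y\gg y_*$.
\item[(iv)] Let $\sigma_\infty<\infty$. Then $a^3\asymp JB$ if $d=1$, $a\ge cJ$ if $d=2$, and $J\asymp am^{1-2/d}$ if $d\ge3$. Moreover, $a\gg g_n\log n$ if $d\ge2$.
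\end{enumerate}
\end{lemma}

\begin{proof}
We have $(\alpha/2-1)\log N\le h\le(\alpha/2)\log N$. By \eqref{scaling} and Lemma \ref{psi},
\begin{align*}
J&\asymp\max\{y^{\frac{2d}{d+2}}h^{\frac2{d+2}},\,y^4h/n\},&\sigma&\asymp y^{\frac{2d+8}{d+2}}h^{\frac d{d+2}}/n&&(d\ge3),\\
J&\asymp\max\{yh\log^{-1/2}(2+1/\sigma),\,y^4h^2/n\},&\sigma&\asymp y^3h/n&&(d=2).
\end{align*}
For $d=1$ we have $2^{1/3}I(u)\le I(2u)\le2I(u)$. Comparing the minimizer $B$ with $2B$ and $B/2$ shows that $J\asymp I(t)\asymp n^3/B^2$. Since $\Psi_1(\sigma)\asymp\max\{\sigma^{1/4},\sigma\}$,
\[
J\asymp\max\{(y^6h^3)^{1/5},(y^8h^2/n)^{1/3}\},\qquad\delta a\asymp\min\{y^{11/5}n^{-1/2}h^{1/10},1\}.
\]
The first term of the maximum dominates when $\sigma\to0$ and the second when $\sigma\to\infty$. All the assertions follow by substituting these formulas into $a=th/J=(B/n)y^2h/J$.
\end{proof}

Lemma \ref{psi} and the definition of $\Gamma_d$ also show that the rate is stable under small perturbations:
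\begin{equation}\label{stable}
J(\alpha',cy)=\big(1+O(|\alpha'-\alpha|+|c-1|)+o(1)\big)J(\alpha,y).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor} from Theorem \ref{thm2}]
Here $J\ll y^2$. For $d\ge2$ insert Lemma \ref{psi} into \eqref{scaling} and use Lemma \ref{scales}(iii). For $d=1$ use $x=\chi n^3/B^2$ as the variable. In the two regimes, $J$ is equivalent to
\[
\min_x\Big\{x+4\Big(\frac{\chi y^6h^3}{18x}\Big)^{\frac14}\Big\}=5\Big(\frac{\chi y^6h^3}{18}\Big)^{\frac15}\quad\text{and}\quad\min_x\Big\{x+4y^4h\Big(\frac\chi{nx}\Big)^{\frac12}\Big\}=3\Big(\frac{4\chi y^8h^2}n\Big)^{\frac13}
\]
respectively. The first formula gives $J$ for every admissible $y\ll y_*$.
\end{proof}

\section{Local time}\label{secloc}
We abbreviate $\ell=\ell_n$, $L=L_{n,2}$ and $Q=L^2$. Let $\sP$ be the transition operator. For $f$ on $\Z^d$ let $\En(f)=\frac1{2d}\sum(f(v)-f(w))^2$, the sum being over unoriented edges. An event is \emph{negligible} if its probability is at most $e^{-(2-o(1))J}$. From any starting point the expected local time at a site is at most $Cg_n$, so the Markov property gives
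\begin{equation}\label{max}
P(\max\ell\ge u)\le Cn^de^{-cu/g_n}.
\end{equation}

\subsection{Regularity of the local time}
The first lemma is an upper bound of Donsker--Varadhan type in the supremum norm. The use of isomorphism theorems for deviations of local times follows Castell \cite{Cas} and Laurent \cite{Lau}.

\begin{lemma}\label{gff}
Let $d\ge2$ and $x\ge0$. With probability at least $1-Cn^2e^{-x}$ there is a function $f$ with $\En(f)\le x$ and $\|\sqrt\ell-f\|_\infty\le C(g_n\log n)^{1/2}$. The constant $C$ depends only on $d$.
\end{lemma}

\begin{proof}
Since $\En(\sqrt\ell)\le n$, assume $x\le n$. Consider the rate one continuous-time walk, killed at rate $1/n$ and on leaving $[-n,n]^d$. Let $\tilde\ell$ be its total local times. Let $\phi$ be an independent centered Gaussian field on the box whose covariance is the Green's function of this walk. Eisenbaum's theorem \cite{Eis} states that for bounded measurable $\Theta$,
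\begin{equation}\label{iso}
E\,\Theta\big(\tilde\ell+\tfrac12(\phi+1)^2\big)=E\big[(1+\phi(0))\,\Theta\big(\tfrac12(\phi+1)^2\big)\big].
\end{equation}
The variances of $\phi$ are at most $Cg_n$. Hence $P(\|\phi\|_\infty\le\zeta-1)\ge1/2$ for $\zeta=C(g_n\log n)^{1/2}$.

Let $\mathcal K$ be the set of $\psi\ge0$ on the box such that $\|\sqrt\psi-f\|_\infty\le\zeta$ for some $f$ supported in the box with $\En(f)\le x$. The squared Cameron--Martin norm of a function $u$ is $\En(u)+\|u\|_2^2/n$. By the Gaussian isoperimetric inequality \cite{Bo}, with probability at least $1-e^{-x}$ there is $u$ with $\En(u)\le2x$ and $\|\phi-u\|_\infty\le\zeta-1$. Then $f=|u|/\sqrt2$ shows that $\frac12(\phi+1)^2\in\mathcal K$. For $\Theta=\1_{\mathcal K^c}$, the right side of \eqref{iso} is thus at most
\[
(1+n)e^{-x}+E[|\phi(0)|;|\phi(0)|>n]\le Cne^{-x}.
\]

With probability at least $c/n$, independently of the trajectory, the walk is killed at the end of its $n$th holding time. Given this and the trajectory, $(1+1/n)\tilde\ell(v)$ is a sum of $\ell(v)$ standard exponential variables. So $\|\tilde\ell^{1/2}-\ell^{1/2}\|_\infty\le\zeta$ with conditional probability at least $1/2$. The left side of \eqref{iso} is therefore at least $c/(4n)$ times the probability that no $f$ with $\En(f)\le x$ lies within $3\zeta$ of $\sqrt\ell$.
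\end{proof}

For $d=1$ this error is too large, and we use martingales instead. For a function $\psi$ bounded away from $0$ and $\infty$, put $U_\psi=(\psi-\sP\psi)/\psi\le\log(\psi/\sP\psi)$. Since $\psi(S_k)\prod_{i<k}(\psi/\sP\psi)(S_i)$ is a martingale, for every starting point $v$ and every $k$,
\begin{equation}\label{mart}
E_v\exp\langle U_\psi,\ell_k\rangle\le\sup\psi/\inf\psi .
\end{equation}

\begin{lemma}\label{holder}
Let $d=1$. Outside a negligible event, $|\sqrt{\ell(v)}-\sqrt{\ell(w)}|^2\le CJ|v-w|$ for all $v,w$, and $\max\ell^3\le CJQ$.
\end{lemma}

\begin{proof}
Let $1\le i<j\le n$. Take $\psi(v)=\sqrt i$ and $\psi(w)=\sqrt j$, with $\psi$ linear between $v$ and $w$ and constant on either side. If $\ell(v)\le i$ and $\ell(w)\ge j$, then $\langle U_\psi,\ell\rangle\ge(\sqrt j-\sqrt i)^2/(2|v-w|)$. The first claim follows from \eqref{mart} and a union bound, as $J\gg\log n$. It implies that $\ell\ge\max\ell/4$ on at least $c\max\ell/J$ sites, which gives the second.
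\end{proof}

\subsection{Concentration inequalities}
We work in the continuum case. For $d=1$ let $\Lambda(u)=\chi n^3/u^2$. For $d\ge2$ let $\Lambda(u)=0$ if $u\ge B$ and $\Lambda(u)=\infty$ otherwise. In every dimension,
\begin{equation}\label{Jmin}
J=\Lambda(B)+I(t)=\min_{u>0}\{\Lambda(u)+I(\delta u)\}.
\end{equation}
Put $q=Q/B$. For a fixed $\rho\in(0,1]$ define
\[
Q^-=\sum_v\ell^2(v)\1\{\ell(v)\le\rho a\},\qquad X=\min\big\{\En(f):(\sqrt\ell-2\sqrt{\rho a})_+\le f\le(\sqrt\ell-\sqrt{\rho a})_+\big\}.
\]
If $\sigma_\infty=\infty$ we set $X=0$ instead. If $d\geq2$ and $\sigma_\infty<\infty$, the error in Lemma \ref{gff} is $o(\sqrt a)$ by Lemma \ref{scales}(iv). Replacing the function $f$ of Lemma \ref{gff} by $(f-\frac32\sqrt{\rho a})_+$, we get for fixed $x\ge0$
\begin{equation}\label{Xtail}
P(X\ge xJ)\le e^{-xJ+o(J)}\qquad(d\ge2).
\end{equation}
The next lemma says that the cost of the high local times adds to the cost of spreading out the rest of the path. The comparison of $Q$ with a sum over time blocks is as in \cite{BCR,HHK2}.

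\begin{lemma}\label{joint}
For fixed $x\ge0$ and $s,C_1>0$,
\[
P(X\ge xJ,\ Q^-\le sB,\ Q\le C_1B)\le\exp\big(-\min\{xJ+\Lambda(sB),2J\}+o(J)\big).
\]
\end{lemma}

\begin{proof}
Fix $T\ge1$. Cut the path into $k\sim J/T$ blocks of length $M=\lceil Tn/J\rceil$ and one incomplete block. Let $\ell^i$ be the local times of block $i$. Choose $u$ with $g_M\ll u\ll a$, and for complete blocks put $Y_i=\sum_v\ell^i(v)(\ell^i(v)\wedge u)$. These variables are i.i.d., and on our event
\begin{equation}\label{blocks}
\sum_iY_i\le Q^-+uQ/(\rho a)\le(s+o(1))B.
\end{equation}
As $M\to\infty$, $L_{M,2}^2/(Mg_M)$ converges in law to $H_1$, $2/\pi$ or $K$ according as $d=1$, $d=2$ or $d\ge3$, see \cite{KS,Bolt,FMW}. Since $E\sum_v\ell_M^3(v)\le CMg_M^2$, the variable $Y_1/(Mg_M)$ has the same limit.

Let $d\ge2$. For $s\ge1$ use \eqref{Xtail}. For $s<1$, note that $kY_1/B\to1$ in probability, while \eqref{blocks} forces at least $ck$ blocks to have $kY_i/B\le1-c$. This has probability at most $2^ko(1)^{ck}$, which is negligible.

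Let $d=1$. Define $\beta$ by $\beta^{1/3}=2a^*n/(3sB)$, so that $a^*\beta^{2/3}n-\beta sB=\Lambda(sB)$ and $\beta^{2/3}M\asymp T$. By Brownian scaling and \eqref{edwards},
\begin{equation}\label{blocklap}
\log Ee^{-\beta Y_1}\le-(a^*-\eps_T)\beta^{2/3}M,
\end{equation}
where $\eps_T\to0$ as $T\to\infty$. With \eqref{blocks} and Chebyshev's inequality, this settles the case $x=0$. So assume $x>0$ and $\sigma_\infty<\infty$, and work on the event of Lemma \ref{holder}.

We first bound $X$ by a linear functional of $\ell$. Let $\zeta=\sqrt{\rho a}/4$. Partition $\Z$ into intervals of a deterministic length $r\asymp a/J$, so short that $\sqrt\ell$ oscillates by at most $\zeta$ on each. On each interval let $\hat f=\zeta\lfloor\min\sqrt\ell/\zeta\rfloor$. Then $\hat f\le\sqrt\ell\le\hat f+2\zeta$. Since $\sum\hat f^4\le C_1B\asymp r\zeta^4$, the function $\hat f/\zeta$ is bounded and vanishes outside $O(1)$ intervals. There are thus $n^{O(1)}=e^{o(J)}$ possibilities for $\hat f$, and we fix one.

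Let $\psi$ minimize $\En(\psi)$ subject to $\max\{\hat f,2\zeta\}\le\psi\le\hat f+2\zeta$. At a site where $\psi>\sP\psi$, the lower constraint is active and $\psi>2\zeta$, so $\psi=\hat f\le\sqrt\ell$. At a site where $\psi<\sP\psi$, we have $\psi=\hat f+2\zeta\ge\sqrt\ell$. Therefore
\[
\langle U_\psi,\ell\rangle\ge\langle\psi-\sP\psi,\psi\rangle=\En(\psi)\ge X,
\]
where the last step holds because $(\psi-6\zeta)_+$ is allowed in the definition of $X$. Also $\sup\psi/\inf\psi\le C$.

Call a block bad if it is incomplete or meets the support of $U_\psi$. Fix $\eps>0$. A block has diameter above $J^{1/10}\sqrt M$ with probability $o(1)$, so the event that more than $\eps k/2$ complete blocks do is negligible. Suppose that $\eps k/2$ of the other complete blocks are bad. As $r\le\sqrt M$, they spend a time of order $n$ in $O(J^{1/10}\sqrt M)$ sites. Then $Q\ge cn^{3/2}J^{2/5}\gg B$, a contradiction. So we may assume that the set $\mathcal B$ of bad blocks has at most $\eps k+1$ elements. On our event,
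\[
\sum_{i\in\mathcal B}\langle U_\psi,\ell^i\rangle-\beta\sum_{i\notin\mathcal B}Y_i\ge xJ-\beta(s+o(1))B.
\]
For each deterministic choice of $\mathcal B$, by \eqref{mart} and the Markov property, the exponential of the left side has mean at most $C^{\eps k+1}(Ee^{-\beta Y_1})^{(1-\eps)k}$. Apply Chebyshev's inequality and \eqref{blocklap}, and sum over the at most $2^k$ choices. Letting $\eps\to0$ and $T\to\infty$ finishes the proof.
\end{proof}

In the discrete case, the argument for $d\ge2$ with $u=\infty$ shows that
\begin{equation}\label{Qdis}
\{Q\le(1-\eps)B\}\text{ is negligible for every }\eps>0.
\end{equation}

\begin{lemma}\label{spread}
For $\rho\in(0,1)$ we have $P\big((1-\rho)B\le Q^-\le Q\le(1+\rho)B\big)\ge e^{-\Lambda(B)-o(J)}$.
\end{lemma}

\begin{proof}
By Lemma \ref{joint} it suffices to prove this bound for $P(Q\le(1+\rho)B)$. For $d\ge3$ this probability tends to one.

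For $d=2$ cover the path by $k=\lceil\eps J\rceil$ blocks of length $M=\lceil n/k\rceil$. Require each block to have diameter at most $3\sqrt M$, to advance by at least $\sqrt M$ in the first coordinate, and to satisfy $\|\ell^i\|_2^2\le(1+\rho/2)B/k$. These events are independent, and each has probability at least an absolute constant $c$. Given all of them, blocks $i\ne j$ are disjoint unless $|i-j|\le6$. In that case the conditional mean of $\langle\ell^i,\ell^j\rangle$ is at most $c^{-7}E\langle\ell^i,\ell^j\rangle\le CM$. The cross terms thus have total mean $O(n)=o(B)$, and the probability is at least $c^k/2$. Now let $\eps\to0$.

For $d=1$ we use that $\log Ee^{-\beta Q}\sim-a^*\beta^{2/3}n$ when $\beta\to0$ and $\beta n^{3/2}\to\infty$. The lower bound is \cite[Proposition 6.1]{HHK2} at the optimal drift, and the upper bound follows from blocks as in \eqref{blocklap}. Take $\beta^{1/3}=2a^*n/(3B)$ and apply this to all constant multiples of $\beta$. By Chebyshev's inequality, $Q/B\to1$ in probability under the law tilted by $e^{-\beta Q}$. Undoing the tilt gives the lower bound $\exp(\beta B-a^*\beta^{2/3}n-o(J))=e^{-\Lambda(B)-o(J)}$.
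\end{proof}

\begin{lemma}\label{apriori}
Outside a negligible event, $q\ge c$ and every finite set $A'$ satisfies
\[
\ell(A')\le Ct\sqrt q\,\big(s+s^{1/(d+1)}\big),\qquad s=|A'|/m.
\]
If $d=2$ and $\sigma_\infty=0$, the constant $C$ is to be replaced by $C\log n$.
\end{lemma}

\begin{proof}
The bound on $q$ follows from Lemma \ref{joint}. If $\sigma_\infty>0$, then $\delta a\asymp1$ and $\ell(A')\le(|A'|Q)^{1/2}\asymp t\sqrt{qs}$. If $\sigma_\infty=0$ we use Lemma \ref{scales}(iv). For $d=1$, Lemma \ref{holder} gives $\max\ell\le Caq^{1/3}$. For $d=2$, \eqref{max} gives $\max\ell\le Ca\log n$. For $d\ge3$ we may assume $X\le2J$. The minimizer $f$ in the definition of $X$ satisfies $\ell\le2f^2+8a$ and the Sobolev inequality
\begin{equation}\label{sob}
\|f\|_{2d/(d-2)}^2\le CX\le Cam^{1-2/d}.
\end{equation}
H\"older's inequality then gives $\ell(A')\le Ct(s^{2/d}+s)$.
\end{proof}

\section{Proof of the upper bound \eqref{upper}}\label{secup}
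We are in the continuum case. We first discard the sites with small local time. We then estimate the cost of placing points of $A$ on the remaining sites, and compare the total cost with \eqref{I}.

Fix a small $\eps>0$, take $\rho=\eps^2$, and work on the event of Lemma \ref{apriori}. For $d\ge2$ we may also assume $X\le2J$. We write $\eps'$ for quantities bounded by $C\sqrt\eps$ with $C$ independent of $\eps$. Let
\[
D=\{v:\ell(v)>\eps a\sqrt q\}.
\]
If $\sigma_\infty<\infty$, let $f$ be the minimizer in the definition of $X$. Then $f^2\ge(1-\eps')\ell$ on $D$, and $\sum f^4\le Q-Q^-$. The interpolation $F(x)=\sum_vf(v)\prod_i(1-|x_i-v_i|)_+$ satisfies, by Jensen's inequality,
\begin{equation}\label{interp}
\En(F)\le\En(f),\qquad\int F^4\le\sum f^4,\qquad\int\big(F(x)-f(\lfloor x\rfloor)\big)^2dx\le C\En(f).
\end{equation}

\medskip\noindent\emph{Step 1: sites outside $D$.}
Let $\gamma=(\alpha-2)/4$ and $\lambda=\gamma\log N/(\eps a\sqrt q)$. Outside $D$ we have $e^{\lambda\ell}-1\le N^\gamma\lambda\ell$, and $pN^\gamma n=o(t)$. Since $\delta Q=tq$,
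\[
\prob\big(\ell(A\setminus D)\ge\sqrt\eps\,\delta Q\big)\le\exp(-\lambda\sqrt\eps\,tq+pN^\gamma\lambda n)\le e^{-cJ/\sqrt\eps}.
\]
This is negligible for small $\eps$. As $Z(A)\ge y^2$ means $\ell(A)\ge\delta Q$, it remains to consider
\[
\mathcal A=\{\ell(A\cap D)\ge(1-\sqrt\eps)\delta Q\}.
\]
In Steps 2 and 3 we exclude the case $d=2$, $\sigma_\infty=0$.

\medskip\noindent\emph{Step 2: the cost of the set.}
Let $k=|A\cap D|$. We always have $|D|\le Q/(\eps^2a^2q)=m/(\eps^2\delta a)$. If $d\ge3$ and $\sigma_\infty=0$, then \eqref{sob} gives $|D|\le C_\eps m$. By Lemma \ref{scales}(ii), $p|D|/m\le e^{-(1-o(1))h}$ in all the cases considered. So for fixed $s>0$, uniformly in the path,
\begin{equation}\label{cost}
\prob(k\ge sm)\le\Big(\frac{ep|D|}{sm}\Big)^{sm}\le e^{-(s-o(1))J}.
\end{equation}
We may therefore assume $k\le2m$. On $\mathcal A$, Lemma \ref{apriori} then gives $tq\le Ct\sqrt q$, so $q\le C_1$. By Lemma \ref{joint} we may further assume $X\le2J$ and $Q^-\ge cB$.

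\medskip\noindent\emph{Step 3: the total cost.}
We claim that on $\mathcal A$,
\begin{equation}\label{det}
X+hk\ge(1-\eps')I(\delta Q^-).
\end{equation}
Suppose $\sigma_\infty<\infty$, and let $\tilde A=(A\cap D)+[0,1)^d$. By \eqref{interp} and $X=o(t)$,
\[
\int_{\tilde A}F^2\ge(1-\eps')\delta Q\ge(1-\eps')\Big(\delta Q^-+\delta\int F^4\Big).
\]
By \eqref{scaling} and Lemma \ref{psi}, multiplying the right side of the constraint in \eqref{I} by $1-\eps'$ multiplies the infimum by at least $(1-\eps')^2$. This gives \eqref{det}. Suppose instead $\sigma_\infty=\infty$. We have $\ell(A\cap D)^2\le k(Q-Q^-)$ and $Q^2\ge4Q^-(Q-Q^-)$. Hence $hk\ge(1-\eps')4h\delta^2Q^-$, and $4h\delta^2Q^-\sim I(\delta Q^-)$. This proves the claim.

Cover the range of $(X/J,Q^-/B)$ by finitely many cells $[x,x+\eps]\times[s-\eps,s]$. Lemma \ref{joint} bounds the probability of a cell. Given a path in that cell, \eqref{det} and \eqref{cost} bound the probability of $\mathcal A$ by $\exp(xJ-I(\delta sB)+\eps'J)$. By \eqref{Jmin}, each cell contributes at most $e^{-(1-\eps')J}$.

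\medskip\noindent\emph{Step 4: the case $d=2$, $\sigma_\infty=0$.}
Here $D$ may be much larger than $m$, and we need to control all its level sets. Let $\theta=\log(1/\sigma)$. Then $J^2\sim4\pi ht/\theta$, $\delta a=e^{-(1+o(1))\theta}$ and $\theta\le\log N=2h/\alpha$. By Lemma \ref{joint} we may assume $q\ge1-\eps$. Fix $x\in[\eps,2]$ and a path with $X\le xJ$.

The function $f_1=(f-\eps\sqrt a\,q^{1/4})_+$ has energy at most $xJ$, satisfies $f_1^2\ge(1-\eps')\ell$ on $D$, and is supported on at most $m/(\eps^4\delta a)$ sites. Its interpolation is at least $(1-\eps)f_1(v)$ on the square of side $\eps$ centered at $v$. So \eqref{cap} gives, for all $u\ge0$,
\[
\mathcal N(u):=|\{v\in D:\ell(v)>u\}|\le me^{\theta'(1-u/u_0)},\qquad\theta'=(1+\eps)\theta,\quad u_0=(1+\eps')\frac{\theta xJ}\pi .
\]
In particular $\sum_D(\ell-u_0)_+\le mu_0/\theta'=O(t/\theta)=o(t)$. Hence $\mathcal A$ implies $\sum_{A\cap D}\ell\wedge u_0\ge(1-\eps')t$. Take $\lambda=(1-\eps)h/u_0$. Since $\alpha>2$, we have $\lambda u_0\ge\theta'$ for small $\eps$, and so
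\[
\log\E\exp\Big(\lambda\sum_{A\cap D}\ell\wedge u_0\Big)\le p\int_0^{u_0}\lambda e^{\lambda u}\mathcal N(u)\,du\le phme^{(1-\eps)h}=o(J).
\]
It follows that $\prob(\mathcal A)\le e^{-(1-\eps')\lambda t}\le e^{-(1-\eps')J/(4x)}$. Combine this with \eqref{Xtail} on a grid of values of $x$ of mesh $\eps$, and use $x+1/(4x)\ge1$. We again obtain $e^{-(1-\eps')J}$.

\medskip
Letting $\eps\to0$ proves \eqref{upper}.\qed

\section{Proof of the lower bound \eqref{lower}}\label{seclow}
We remain in the continuum case. The walk will first build a nearly optimal local time profile, and then spread out as in Lemma \ref{spread}.

Let $f\ge0$ be a nonincreasing function of $|v|$ that vanishes for $|v|\ge r$, where $r\geq 2$. Put $\pi_f=f\,\sP f$ and suppose $\pi_f(0)\to\infty$. Let $\tilde P$ be the law of the walk with conductances $f(v)f(w)/(2d)$, stopped at its $\lceil\pi_f(0)\rceil$th return $\tau$ to the origin.

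\begin{lemma}\label{tilt}
Uniformly in $v$, we have $\tilde E\ell_\tau(v)=(1+o(1))\pi_f(v)$, and the variance of $\ell_\tau(v)$ under $\tilde P$ is at most $Cg_{r^2}f(0)^2$. If $\mathcal H$ is determined by the path up to $\tau$ and $\tilde P(\mathcal H)\to1$, then $P(\mathcal H)\ge\frac13e^{-(1+o(1))\En(f)}$.
\end{lemma}

\begin{proof}
The measure $\pi_f$ is reversible, so an excursion from $0$ visits $v$ on average $\pi_f(v)/\pi_f(0)$ times. Given that it visits $v\ne0$, the number of visits is geometric with mean $\pi_f(v)\mathcal R$, where $\mathcal R$ is the effective resistance between $0$ and $v$. The variance of $\ell_\tau(v)$ is thus at most $C\pi_f(v)^2\mathcal R$. In the lattice ball of radius $|v|$ all conductances are at least $f(v)^2/(2d)$. With unit conductances, the resistance between two points of this ball is at most $C\sum_{j\le r}j^{1-d}\le Cg_{r^2}$. Hence $\mathcal R\le Cg_{r^2}/f(v)^2$, which gives the variance bound.

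Since $S_\tau=S_0$, we have $\log(d\tilde P/dP)=\langle\ell_\tau,\log(f/\sP f)\rangle$. By $\log u\le u-1$, the relative entropy $\mathrm{Ent}$ of $\tilde P$ is at most $(1+o(1))\En(f)$. The last claim follows from the entropy inequality $-\log P(\mathcal H)\le(\mathrm{Ent}+\log2)/\tilde P(\mathcal H)$.
\end{proof}

Suppose in particular that $f=\sqrt u\,F(\cdot/r)$ with $F$ a fixed Lipschitz function, $u\asymp a$ and $1\ll r\ll a$. Then $\pi_f=f^2+o(a)$ uniformly, and in $\tilde P$-probability
\begin{equation}\label{profile}
\|\ell_\tau-f^2\|_2^2=o(a^2r^d).
\end{equation}

\begin{proof}[Proof of \eqref{lower}]
Fix a small $\eps>0$. We construct a stopping time $\tau$ and an event, determined by $A$ and the path up to $\tau$, of probability at least $e^{-(1+O(\eps))I(t)}$, on which
\begin{equation}\label{first}
\tau\le CB/a,\qquad Q_1:=\|\ell_\tau\|_2^2\le CB,\qquad\ell_\tau(A)\ge(1+c)t+\delta Q_1 .
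\end{equation}
Here $c$ and $C$ may depend on $\eps$.

\medskip\noindent\emph{Case 1: $d\ge3$ or $\sigma_\infty>0$.}
Here $\log(1/p)\sim h$. If $\sigma_\infty<\infty$, let $k=1$ and $\sigma_0=\sigma_\infty$. Otherwise fix $\sigma_0$ with $\Psi_d(\sigma_0)\le4(1+\eps)\sigma_0$, and choose integers $k$ with $\sigma k^{-2/(d+2)}\to\sigma_0$. Take a radial nonincreasing $F$ and a ball $A_0$ with
\[
\En(F)+|A_0|\le(1+\eps)\Psi_d(\sigma_0),\qquad\int_{A_0}F^2>1+\sigma_0\int F^4 .
\]
Let $R=(t/(kh))^{1/(d+2)}$, $u=hR^2$ and $f=\sqrt u\,F(\cdot/R)$. Then $kuR^d=t$, $\delta u\to\sigma_0$, $u\asymp a$ and $1\ll R\ll a$.

Let the walk realize \eqref{profile} $k$ times, in disjoint balls whose centers are joined by straight segments of length $CR$ in a fixed direction. Require $A$ to contain the $k$ corresponding translates of $RA_0\cap\Z^d$. The segments cost $O(kR)=o(khR^d)$ and change $\delta Q_1$ by $o(t)$. We obtain $\ell_\tau(A)\ge t(\int_{A_0}F^2-o(1))$, $\delta Q_1\le t(\sigma_0\int F^4+o(1))$ and $\tau\le Ct\le CB/a$. So \eqref{first} holds. The total cost is at most
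\[
(1+o(1))khR^d(\En(F)+|A_0|)\le(1+O(\eps))I(t).
\]

\medskip\noindent\emph{Case 2: $d=2$ and $\sigma_\infty=0$.}
Let $\theta=\log(1/\sigma)$. Take for $f$ the function \eqref{logprofile} with $u=\theta J/(2\pi)\asymp a$, $\pi R^2u=(1+\eps)t$ and $w^2=B/(\theta a^2)$. Then $R\to\infty$, $\log(w^2/R^2)\sim\theta$ and $\En(f)\sim J/2$. Since $\log w\ll a$, Lemma \ref{tilt} gives $\tilde EQ_1\le Ca^2w^2=o(B)$ and $\tilde E\tau=o(B/a)$. It also shows that the time spent in the disc of radius $R$ is $(1+\eps+o(1))t$ in $\tilde P$-probability. Requiring $A$ to contain this disc costs $(1+o(1))h\pi R^2\sim(1+\eps)J/2$.

\medskip\noindent\emph{Case 3: $d=1$ and $\sigma_\infty=0$.}
Fix a compactly supported Lipschitz $F$, nonincreasing in $|x|$, with $F(0)=1$ and $\frac92\En(F)\int F^4\le1+\eps$. Let $f=\sqrt u\,F(\cdot/w)$, where
\[
u\,\En(F)/w=I(t)/4,\qquad u^2w\int F^4=B/2.
\]
Then $u\asymp a$ and $w\asymp a/J\asymp m/(\delta a)$, so $m\ll w\ll a$. Since $I(t)^4\sim\frac{128}9\delta t^2h^3$, we have $u\ge(1-\eps)2th/I(t)$. On the event \eqref{profile}, $\delta Q_1\sim t/2$, $\tau\le CB/a$, and at least $cw$ sites have local time at least $(1-\eps/4)u$. So \eqref{first} holds if $k=\lceil(1+\eps)3t/(2u)\rceil$ of these sites lie in $A$. By Lemma \ref{scales}(ii), this has probability at least
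\[
(cwp/k)^k(1-p)^{\lceil cw\rceil}=e^{-(1+o(1))hk}.
\]
Finally $hk\le(\frac34+O(\eps))I(t)$ and $\En(f)\sim I(t)/4$.

\medskip
This completes the construction. Note that $\tau=o(n)$. Let $\ell'$ be the local times of the $n$ steps that follow $\tau$, and require them to satisfy the event of Lemma \ref{spread}. Splitting according to whether $\ell'\le\rho a$ gives
\[
\langle\ell_\tau,\ell'\rangle\le\rho a\tau+(2\rho BQ_1)^{1/2}\le C\sqrt\rho\,B .
\]
Since $\ell_\tau\le\ell\le\ell_\tau+\ell'$, for small $\rho$ we get $\delta Q\le\delta Q_1+(1+C\sqrt\rho)t\le\ell(A)$. The total cost is $(1+O(\eps))I(t)+\Lambda(B)+o(J)$. Now use \eqref{Jmin} and let $\eps\to0$.
\end{proof}

\section{The discrete case}\label{secdis}
Now $d\ge2$, $y^2\sim b\log n$ and $p=n^{-\alpha/2+o(1)}$. We have $t\sim Kb\log n$ for $d\ge3$ and $t\sim\frac2\pi b\log^2n$ for $d=2$.

For $d=2$ we kill the walk when it leaves a centered disc of radius $r$. Its Green's function at $v,w$ is at most $\frac2\pi\log(r/(1+|v-w|))+O(1)$, with equality for $|v|,|w|\le r/10$, see \cite[Section 1.6]{Law}. For a finite set $A_0$, let $\lambda(A_0)$ be the largest eigenvalue of the Green matrix on $A_0$. This matrix equals $(\mathrm{Id}-\Pi)^{-1}$, where $\Pi$ is the symmetric substochastic transition matrix of the successive visits to $A_0$. Hence for integers $u\ge0$,
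\begin{equation}\label{trace}
\Big(1-\frac1{\lambda(A_0)}\Big)^u\le\max_{v\in A_0}P_v(\ell_\infty(A_0)>u)\le|A_0|^{1/2}\Big(1-\frac1{\lambda(A_0)}\Big)^u.
\end{equation}

\begin{proof}[Proof of \eqref{upper}]
The range contains $k_0$ or more points of $A$ with probability at most $(np)^{k_0}$, which is negligible for a large constant $k_0$. By \eqref{Qdis} it suffices to bound, for fixed $k$ and $t'=(1-\eps)t$,
\[
\Sigma_k=p^k\sum_{|A_0|=k}P(A_0\text{ is contained in the range},\ \ell(A_0)\ge t').
\]

Let $d\ge3$. Divide $A_0$ into clusters by linking points at distance at most $R$. If there are $j$ clusters, each has at most $k'=k-j+1$ points. For a large constant $R$, \eqref{trace} shows that any union $A_1$ of these clusters satisfies $\sup_vE_v\exp((1-\eps)\mu_{k'}\ell_\infty(A_1))\le C$.

The set $A_0$ is determined by the path, the first entrance times $n_1<\dots<n_j$ into the clusters, and the shapes of the clusters as seen from $S_{n_1},\dots,S_{n_j}$. There are at most $Cn^j$ choices of times and shapes. Once they are fixed, the union of the first $i$ clusters is known at time $n_i$, and only this union is visited during $[n_i,n_{i+1})$, where $n_{j+1}=n$. The Markov property at $n_j,\dots,n_1$ bounds the contribution of the sets with $j$ clusters by $Cp^kn^je^{-(1-\eps)\mu_{k'}t'}$. Since $\alpha k/2-j\ge\alpha k'/2-1$, we get $\Sigma_k\le n^{-\Gamma_d(b)+O(\eps)}$.

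Let $d=2$ and $r=\sqrt n\log n$. The event that the walk leaves the disc by time $n$ is negligible, so we may define $\Sigma_k$ with the killed walk. Put
\[
\gamma(v,w)=\Big(1-\frac{2\log(1+|v-w|)}{\log n}\Big)_+,\qquad s(A_0)=\max_{v\in A_0}\sum_{w\in A_0}\gamma(v,w)\in[1,k].
\]
The largest eigenvalue is at most the largest row sum, so $\lambda(A_0)\le(s(A_0)+o(1))\pi^{-1}\log n$. By \eqref{trace}, the probability in $\Sigma_k$ is at most $n^{-2b/s(A_0)+O(\eps)}$. Summing over the disc gives $\sum_wn^{\gamma(v,w)}\le n^{1+o(1)}$, and hence $\sum_{A_0}n^{s(A_0)-1}\le n^{k+o(1)}$. Therefore
\[
\Sigma_k\le n^{-(\alpha/2-1)k+O(\eps)}\max_{1\le s\le k}n^{-(s-1)-2b/s}\le n^{-\Gamma_2(b)+O(\eps)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{lower}]
Let $t'=\lceil(1+\eps)t\rceil$ and $n_1=n^{1-\eps}$. It suffices to show that with probability at least $n^{-\Gamma_d(b)-O(\eps)}$, the walk visits $A$ at least $t'$ times before time $n^{1-\eps/2}$. Indeed, by \eqref{max} this part of the path has self-intersection local time $o(n)$, outside an event of superpolynomially small probability. The rest of the path has, independently, self-intersection local time $(1+o(1))B$ in probability.

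Let $d\ge3$, and let $k$ attain the minimum in $\Gamma_d(b)$. Since $\lambda_k\le kG(0)\le kK$, we have $K\mu_k\ge1/k$. The assumption $\Gamma_d(b)<b/2$ gives $k-1+b/k<b/2$. This forces $k\ge3$ and $b>k$, so $K\mu_kb>1$. Choose a set $A_0$ of $k$ sites that nearly attains $\lambda_k$. For a large constant $T$, the matrix $\Pi$ restricted to transitions of duration at most $T$ has spectral radius at least $e^{-\mu_k-\eps}$. So in a block of $Tt'$ steps, the walk visits some translate of $A_0$ at least $t'$ times with probability at least $e^{-(\mu_k+\eps)t'}$. Some block before time $n_1$ succeeds with probability at least $n^{1-K\mu_kb-O(\eps)}$. The first such translate lies in $A$ with probability $p^k$.

Let $d=2$, let $(k,s)$ attain the minimum in $\Gamma_2(b)$, and write $s=k-(k-1)\beta$ with $\beta\in[0,1]$. The disc of radius $C\sqrt{n_1}$ contains at least $n_1^{1-\beta}$ disjoint squares of side $\lceil n_1^{\beta/2}\rceil+k$. One of them contains a set $A_0$ of $k$ points of $A$ with probability at least
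\[
cn_1^{1-\beta}(n_1^\beta p)^k\ge n^{-(\alpha/2-1)k-(s-1)-O(\eps)}.
\]
Take $r=10C\sqrt{n_1}$. The largest eigenvalue is at least the average row sum, so $\lambda(A_0)\ge(s-o(1))\pi^{-1}\log n_1$. The killed walk hits any given point of $A_0$ with probability at least $c/\log n$. By \eqref{trace}, it visits $A_0$ at least $t'$ times with probability at least $n^{-2b/s-O(\eps)}$. It is killed before time $n^{1-\eps/2}$, except with superpolynomially small probability.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{secthm}
As in \cite{Shao,Per}, we separate the large scenery values by the Cauchy--Schwarz inequality. We need three comparisons between $W_n$ and $Z$. Below, $\eps,\eta>0$ are small and $\alpha'=\alpha(1-2\eta)>2$. Let $\nu=n$ for $d\ge2$ and $\nu=\sqrt n$ for $d=1$, so that $N=\nu^{1+o(1)}$ when $1\le y\le\log n$.

\begin{lemma}\label{small}
Let $A=\{v:\xi(v)>\nu^{1/2-\eta}\}$ and $Z=Z(A)$. Uniformly in $0\le y\le\log n$,
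\[
1-o(1)\le\frac{\PP(W_n\ge y)}{1-\Phi(y)}\le1+o(1)+C(1+y)\,\mathbf E\big[e^{(Z\wedge y^2)/2};Z>0\big].
\]
\end{lemma}

\begin{lemma}\label{large}
Let $\log n\le y\ll\sqrt n$ and $A=\{v:\xi(v)>N^{1/2-\eta}\}$. Then the event $\{W_n\ge y,\ Z(A)<(1-3\eps)^2y^2\}$ is negligible.
\end{lemma}

\begin{lemma}\label{plant}
Let $y$ be admissible, with $\Gamma_d(b)<b/2$ in the discrete case. Then $\PP(W_n\ge y)\ge e^{-(1+o(1))J}$.
\end{lemma}

The sets $A$ in the first two lemmas have density at most $N^{-\alpha'/2+o(1)}$. By monotonicity, \eqref{upper} applies to them with $\alpha'$ in place of $\alpha$. In Lemma \ref{small}, the expected range is $O(\nu)$, so $\PP(Z>0)\le n^{-c_0}$ for some $c_0>0$. Therefore
\begin{equation}\label{integral}
\mathbf E\big[e^{(Z\wedge y^2)/2};Z>0\big]\le n^{-c_0/2}+\int_{[c_0\log n,\,y^2]}e^{s/2}\,\PP(Z\ge s)\,ds.
\end{equation}
By the formulas of Section \ref{secvar} and the monotonicity of $\Gamma_d(b)/b$, for admissible sequences $\sqrt s\le y\le\log n$ we have
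\begin{equation}\label{mono}
J(\alpha',\sqrt s)/s\ge(1-o(1))J(\alpha',y)/y^2.
\end{equation}
The threshold $y_c$ is the point at which $J(\alpha,y)/y^2$ crosses $1/2$.

\begin{proof}[Proof of Theorem \ref{thm2}]
Passing to a subsequence, we may assume that $y\ge\log n$ for all $n$ or that $y\le\log n$ for all $n$. In the first case $J\ll y^2$, and the theorem follows from Lemmas \ref{large} and \ref{plant}, \eqref{upper} and \eqref{stable}.

In the second case, Lemmas \ref{small} and \ref{plant} give the lower bound on the probability. For the upper bound let $\varrho=\min\{1/2,J(\alpha',y)/y^2\}$. By \eqref{upper} and \eqref{mono}, $\PP(Z\ge s)\le e^{-(1-o(1))\varrho s}$. This is uniform in $s\in[c_0\log n,y^2]$, because every sequence of values of $\sqrt s$ has an admissible subsequence. Lemma \ref{small} and \eqref{integral} give $\PP(W_n\ge y)\le e^{-(1-o(1))\varrho y^2}$. Let $\eta\to0$ and use \eqref{stable}.
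\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $y\le(1-\eps)y_c$. For small $\eta$ there is a constant $\varrho>1/2$ such that, by the same argument, $\PP(Z\ge s)\le e^{-\varrho s}$ for all $c_0\log n\le s\le(1-\eps)^2y_c^2$. The right side of \eqref{integral} is then at most $n^{-c}$, and part 1 follows from Lemma \ref{small}. If $y\ge(1+\eps)y_c$, then $\limsup J/y^2<1/2$ along every admissible subsequence. So part 2 follows from Theorem \ref{thm2}.
\end{proof}

It remains to prove the three lemmas.

\begin{proof}[Proof of Lemma \ref{small}]
By \eqref{max} and the Gaussian bound on the displacement, outside an event of probability $e^{-\log^3n}$ we have $\max\ell\le(n/\nu)\log^5n$ and the range has at most $\nu\log^5n$ points. Fix such a path. Then $n/L\le\nu^{1/2+o(1)}$.

Put $z=\nu^{1/2-\eta}$. Let $\bar\xi(v)$ be i.i.d., distributed either as $\xi$ given $|\xi|\le z$, or as $\max\{\xi,-z\}$ given $\xi\le z$. Both laws have mean $O(z^{1-\kappa})$ and second moment $1+O(z^{2-\kappa})$. For a fixed set $A$ with $Z(A)\le\log^2n$, define
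\[
T'=\sum_{v\notin A}\ell(v)\bar\xi(v),\qquad V'^2=\sum_{v\notin A}\ell(v)\bar\xi^2(v),\qquad W'=\frac{T'\sqrt n}{V'L}.
\]
We have $\ell(A)\le Z(A)\max\ell\le n^{1-c}$. For small $\eta$, the mean of $T'/L$ and all the summands of $T'/L$ and of $V'^2/n$ are at most $n^{-c}$ in absolute value. The variance of $T'/L$ is at most $1+n^{-c}$, and it is at least $1-n^{-c}$ if $Z(A)=0$.

After decreasing $c$, Bernstein's inequality gives $\prob(|V'^2/n-1|>n^{-c})\le e^{-n^c}$. It also gives $\prob(W'\ge x)\le3e^{-x^2/2}$ for $0\le x\le\log n$. If $Z(A)=0$, then moreover $\prob(W'\ge x)\sim1-\Phi(x)$ uniformly in this range. This is Feller's theorem \cite{Fel}: a sum of independent centered variables bounded by $\eps_n\to0$, with total variance one, has tail equivalent to $1-\Phi(x)$ uniformly for $0\le x=o(\eps_n^{-1/3})$.

For the lower bound, condition on $|\xi|\le z$ throughout the range, an event of probability $1-o(1)$, and use the first law. For the upper bound, condition on $A$ and take $\bar\xi=\max\{\xi,-z\}$ outside $A$. If $Z=0$, then $W_n\ge y$ implies $W'\ge y$. In general, the Cauchy--Schwarz inequality gives $(W_n)_+^2\le Z+(W')_+^2$. So the conditional probability of $W_n\ge y$ is at most $3e^{-(y^2-Z)_+/2}$. We conclude with $e^{-y^2/2}\le C(1+y)(1-\Phi(y))$.
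\end{proof}

\begin{proof}[Proof of Lemma \ref{large}]
Work on the event of Lemma \ref{apriori}, and let $H=\{v:\ell(v)>a\sqrt qN^{\eta/2}\}$. With $s=|H|/m$ we have $\ell(H)\ge t\sqrt q\,sN^{\eta/2}$. Comparing with Lemma \ref{apriori} gives $s\le N^{-\eta/2}$, and then $\ell(H)=o(tq)$. The factor $\log n$ in the planar case is harmless, since $N\ge n^{1/4}$ there. Thus $Z(H)=o(y^2)$. With $T'=\sum_{v\notin A\cup H}\ell(v)\xi(v)$, the Cauchy--Schwarz inequality gives
\[
W_n\le\sqrt{Z(A)+Z(H)}+\frac{T'\sqrt n}{V_nL}.
\]
It suffices to show that $V_n^2\ge n/4$ and $T'\le\eps yL$ outside a negligible part of $\{W_n\ge y\}$.

Since $T_n\le\sqrt nV_n$, the event $W_n\ge y$ forces $Q\le n^2/y^2$. For such paths, Hoeffding's inequality applied to $\xi^2\wedge C$ gives $\prob(V_n^2<n/4)\le e^{-cn^2/Q}\le e^{-cy^2}$. This is negligible because $J\ll y^2$.

Let $\lambda=3J/(\eps y)$. For $v\notin H$, using $Ja=th$ and $y^2B=nt$,
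\[
\frac{\lambda\ell(v)N^{1/2-\eta}}L\le\frac{3h}\eps\Big(\frac tn\Big)^{1/2}N^{(1-\eta)/2}\to0 .
\]
We have $e^x\le1+x+x^2$ for $x\le1$, and $\E[\xi;\xi\le N^{1/2-\eta}]\le0$. Hence $\E e^{\lambda T'/L}\le e^{\lambda^2}=e^{o(J)}$, and $\prob(T'>\eps yL)\le e^{-3J+o(J)}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{plant}]
Let $z=N^{1/2+\eta}$. By \eqref{hyp}, $\prob(z<\xi\le z^2)=z^{-\alpha+o(1)}$. The interval $[z,z^2]$ is covered by $O(\log z)$ intervals $[x,(1+\eps)x]$ with $x\ge z$, so one of them has probability $p=z^{-\alpha+o(1)}$. Let $A$ be the set of sites whose value lies in this interval.

Apply \eqref{lower} with parameters $\alpha(1+2\eta)$ and $(1+2\eps)y$. By \eqref{stable}, together with Lemma \ref{apriori} or \eqref{Qdis}, the event
\[
\{Z(A)\ge(1+2\eps)^2y^2,\ Q\ge cB\}
\]
has probability at least $e^{-(1+O(\eps+\eta))J}$. On this event $\ell(A)\ge ct$, so $x^2\ell(A)\gg n$. Also $L\le(n\ell(A))^{1/2}\ll x\ell(A)$.

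Given the walk and $A$, the values outside $A$ are i.i.d., with mean at most $2/x$ in absolute value and second moment at most $2$. With probability at least $1/2$, they contribute at least $-2n/x-3L$ to $T_n$ and at most $8n$ to $V_n^2$. In that case
\[
T_n\ge(1-o(1))x\ell(A),\qquad V_n^2\le(1+\eps+o(1))^2x^2\ell(A).
\]
Hence $W_n\ge\sqrt{Z(A)}/(1+2\eps)\ge y$. Letting $\eps,\eta\to0$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC}
{\sc Asselah, A., and Castell, F.}
Random walk in random scenery and self-intersection local times in dimensions $d\ge5$.
{\em Probab. Theory Related Fields 138} (2007), 1--32.

\bibitem{BCR}
{\sc Bass, R.~F., Chen, X., and Rosen, J.}
Moderate deviations and laws of the iterated logarithm for the renormalized self-intersection local times of planar random walks.
{\em Electron. J. Probab. 11} (2006), 993--1030.

\bibitem{Bolt}
{\sc Bolthausen, E.}
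A central limit theorem for two-dimensional random walks in random sceneries.
{\em Ann. Probab. 17} (1989), 108--115.

\bibitem{Bo}
{\sc Borell, C.}
The Brunn--Minkowski inequality in Gauss space.
{\em Invent. Math. 30} (1975), 207--216.

\bibitem{Bor}
{\sc Borodin, A.~N.}
Limit theorems for sums of independent random variables defined on a nonrecurrent random walk.
{\em J. Soviet Math. 20} (1982), 2130--2137.

\bibitem{Cas}
{\sc Castell, F.}
Large deviations for intersection local times in critical dimension.
{\em Ann. Probab. 38} (2010), 927--953.

\bibitem{CT}
{\sc Ciesielski, Z., and Taylor, S.~J.}
First passage times and sojourn times for Brownian motion in space and the exact Hausdorff measure of the sample path.
{\em Trans. Amer. Math. Soc. 103} (1962), 434--450.

\bibitem{Eis}
{\sc Eisenbaum, N.}
Une version sans conditionnement du th\'eor\`eme d'isomorphisme de Dynkin.
In {\em S\'eminaire de Probabilit\'es XXIX}, Lecture Notes in Math. 1613, Springer, 1995, 266--289.

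\bibitem{Fel}
{\sc Feller, W.}
Generalization of a probability limit theorem of Cram\'er.
{\em Trans. Amer. Math. Soc. 54} (1943), 361--372.

\bibitem{FSZ}
{\sc Feng, X., Shao, Q.-M., and Zeitouni, O.}
Self-normalized moderate deviations for random walk in random scenery.
{\em J. Theoret. Probab. 34} (2021), 103--124.

\bibitem{FMW}
{\sc Fleischmann, K., M\"orters, P., and Wachtel, V.}
Moderate deviations for a random walk in random scenery.
{\em Stochastic Process. Appl. 118} (2008), 1768--1802.

\bibitem{GKS}
{\sc Gantert, N., K\"onig, W., and Shi, Z.}
Annealed deviations of random walk in random scenery.
{\em Ann. Inst. H. Poincar\'e Probab. Statist. 43} (2007), 47--76.

\bibitem{HHK1}
{\sc van der Hofstad, R., den Hollander, F., and K\"onig, W.}
Central limit theorem for the Edwards model.
{\em Ann. Probab. 25} (1997), 573--597.

\bibitem{HHK2}
{\sc van der Hofstad, R., den Hollander, F., and K\"onig, W.}
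Weak interaction limits for one-dimensional random polymers.
{\em Probab. Theory Related Fields 125} (2003), 483--521. Numbering as in arXiv:math/0203213.

\bibitem{JSW}
{\sc Jing, B.-Y., Shao, Q.-M., and Wang, Q.}
Self-normalized Cram\'er-type large deviations for independent random variables.
{\em Ann. Probab. 31} (2003), 2167--2215.

\bibitem{KS}
{\sc Kesten, H., and Spitzer, F.}
A limit theorem related to a new class of self similar processes.
{\em Z. Wahrsch. Verw. Gebiete 50} (1979), 5--25.

\bibitem{Lau}
{\sc Laurent, C.}
Large deviations for self-intersection local times of stable random walks.
{\em Stochastic Process. Appl. 120} (2010), 2190--2211.

\bibitem{Law}
{\sc Lawler, G.~F.}
{\em Intersections of Random Walks}. Birkh\"auser, 1991.

\bibitem{Per}
{\sc Peretz, T.}
Moderate deviations for the self-normalized random walk in random scenery.
arXiv:2001.05736, 2020.

\bibitem{Shao}
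{\sc Shao, Q.-M.}
Self-normalized large deviations.
{\em Ann. Probab. 25} (1997), 285--328.

\end{thebibliography}

\end{document}
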